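\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\K}{\mathcal{K}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ord}{\mathrm{Ord}}

\begin{document}
\title{Eventual categoricity holds in accessible categories\\ with directed colimits and intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\K$ be an accessible category with directed colimits whose morphisms are monomorphisms, and suppose that $\K$ is categorical in a proper class of sizes. We prove the following in ZFC: 1) $\K$ is categorical in every cardinal of countable cofinality in a closed unbounded class. 2) If $\K$ has wide pullbacks, then it is categorical in all sufficiently large sizes. Its large objects then have bases and can be amalgamated. Directed colimits are not assumed to be computed on underlying sets.
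\end{abstract}

\tableofcontents

\section{Introduction}

Accessible categories are the categories of models of infinitary geometric theories, or equivalently of $\kappa$-sites (\cite{MP}, \cite{AR}, \cite{EK}). Such a category forgets the underlying sets of the models, but it retains a notion of size: an object has size $\lambda$ if its presentability rank is $\lambda^+$. It is \emph{categorical in $\lambda$} if it has exactly one object of size $\lambda$ up to isomorphism. Three classes of accessible categories will be relevant:
\begin{itemize}
\item[1)] Abstract elementary classes (AECs): These have directed colimits and their morphisms are monomorphisms. Moreover the colimits are \emph{concrete}, that is, they are unions of underlying sets. Size is eventually cardinality.
\item[2)] Categories with directed colimits: Without concreteness, the colimit of a chain can have elements which come from no member of the chain. Hilbert spaces with isometries are the basic example, and they are not equivalent to any AEC \cite{LRV3}. For them size is dimension.
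\item[3)] Categories with intersections: These are the accessible categories with wide pullbacks, also called locally polypresentable. Among AECs they are the classes admitting intersections, which include the universal classes \cite{LRV2}.
\end{itemize}

Shelah's eventual categoricity conjecture says that an AEC categorical in one large enough cardinal is categorical in all large enough cardinals. Beke and Rosick\'y \cite[Section 6]{BR} asked about it for wider classes of accessible categories, and \cite[Question 1.2]{LRV1} asks it when all morphisms are monomorphisms. The presheaf theorem of Esp\'indola and Kanalas \cite{EK} grew out of Esp\'indola's work on this problem.

For AECs the conjecture was proved by Vasey \cite{V} for universal classes, by Shelah and Vasey \cite{SV} from strongly compact cardinals, and in ZFC in a recent preprint of OpenAI \cite{O}. These results concern concrete directed colimits. Esp\'indola \cite{E} has announced the conjecture for all accessible categories with directed colimits, assuming the singular cardinal hypothesis. We use none of these results. Our main theorem has no concreteness assumption and no set-theoretic one.

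\begin{theorem}\label{main}
Assume:
\begin{itemize}
\item $\K$ is accessible, it has directed colimits, and its morphisms are monomorphisms;
\item $\K$ is categorical in a proper class of cardinals.
\end{itemize}
Then:
\begin{enumerate}
\item There is a closed unbounded class of cardinals such that $\K$ is categorical in each of its members of countable cofinality.
\item If $\K$ has wide pullbacks, then there is a cardinal $\mu$ such that $\K$ is categorical in every $\nu\geq\mu$, and every span of objects of size $\geq\mu$ can be completed to a commutative square.
\end{enumerate}
\end{theorem}

Part 2 gives the conjecture for this class, with a uniform threshold (Corollary \ref{uniform}). We do not prove the conjecture without intersections: there our result is only Part 1. The threshold is not explicit.

Several ideas are borrowed. Theorem \ref{pure} is in the spirit of Lindstr\"om's theorem \cite{L} that categoricity implies model completeness. For AECs, statements of this kind and the role of countable cofinality go back to \cite[Chapter IV]{S}. The reversal theorem of \cite{O} also uses a second, larger categoricity cardinal to avoid cardinal arithmetic, and \cite{O} also bounds parameter sets by means of supports. Our independence relation is the coheir relation of \cite{BG}. The last section adapts the automorphism arguments of Kirby \cite{Ki} and of Bays, Hart, Hyttinen, Kes\"al\"a and Kirby \cite{BHHKK}. Those arguments rest on a pregeometry and on closure having finite character. We have neither, and Sections 5 and 6 supply what is needed in their place.

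The paper is arranged as follows. Section 2 recalls sizes and Ehrenfeucht--Mostowski functors. Section 3 shows that morphisms between large objects are pure. Section 4 introduces types and proves Part 1. Intersections are used only from Section 5 on, where we study independence. Section 6 constructs bases, and Section 7 extends bijections of bases to isomorphisms.

\section{Sizes and blueprints}

This section fixes the notation. Throughout the paper $\K$ satisfies the two assumptions of Theorem \ref{main}. Choose an uncountable regular $\kappa$ such that $\K$ is $\kappa$-accessible, and a skeleton $\mathcal A$ of the $\kappa$-presentable objects. Choose $\sigma=\sigma^{<\kappa}\geq\kappa$ bounding the number of morphisms of $\mathcal A$. The cardinals $\theta,\lambda,\rho$ are always $\geq\sigma$.

\begin{definition}
An \emph{element} of $M$ is a morphism $A\to M$ with $A\in\mathcal A$. A \emph{$\theta$-tuple} is a sequence of at most $\theta$ elements. An \emph{extension} of $M$ is a morphism out of $M$, usually written as an inclusion $M\leq N$. The \emph{size} $|M|$ is the least $\lambda\geq\sigma$ such that $M$ is $\lambda^+$-presentable.
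\end{definition}

Above $\sigma$ this agrees with the size in the introduction, by \cite[Lemma 4.2]{BR}. A morphism acts injectively on elements and is determined by this action. A subobject is determined by its elements. A directed family of subobjects has a join, namely its colimit. If the family is $\kappa$-directed, every element of the join lies in a member of the family.

\begin{lemma}\label{sizes}
\begin{enumerate}
\item A directed colimit of $\leq\lambda$ objects of size $\leq\lambda$ has size $\leq\lambda$. Any $\lambda$ elements of an object lie in a subobject of size $\leq\lambda$.
\item An object of size $\leq\lambda$ is the join of a directed family of $\leq\lambda$ $\kappa$-presentable subobjects, and it has at most $\lambda^{<\kappa}$ elements.
\item There are at most $2^\lambda$ objects of size $\leq\lambda$ up to isomorphism, and at most $2^\lambda$ morphisms between any two of them.
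\end{enumerate}
\end{lemma}

\begin{proof}
The first claim of 1 is standard. For the second, enlarge the given elements to a directed family of $\leq\lambda$ $\kappa$-presentable subobjects. Any $M$ is the $\lambda^+$-directed colimit of the joins of such families. If $|M|\leq\lambda$, the identity factors through one of these joins, which is therefore $M$. Every element then lies in the join of a directed subfamily with $<\kappa$ members. Such a join is $\kappa$-presentable, so it has $\leq\sigma$ elements. This gives 2, and 3 follows.
\end{proof}

\begin{definition}
A \emph{blueprint} is a functor $G$ from linear orders and embeddings to $\K$ which preserves directed colimits. Its \emph{weight} is $\sup_{n<\omega}|G(n)|$. It is \emph{non-trivial} if the two maps $G(1)\to G(2)$ are different.
\end{definition}

Any functor on finite linear orders extends to a blueprint. We regard $G(J)$ as a subobject of $G(I)$ when $J\subseteq I$. Each element of $G(I)$ lies in some $G(J)$ with $|J|<\kappa$. Hence a subobject of size $\leq\lambda$ lies in some $G(J)$ with $|J|\leq\lambda$.

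\begin{lemma}\label{exact}
If $G$ is non-trivial of weight $\leq\lambda$ and $|I|=\lambda$, then $|G(I)|=\lambda$.
\end{lemma}

\begin{proof}
Otherwise $G(I)=G(J)$ for some $J\subsetneq I$. Doubling a point $i\in I\setminus J$ gives two embeddings of $I$ which agree on $J$, so $G$ identifies them. Restricting to $\{i\}$ and cancelling a monomorphism shows that $G$ is trivial.
\end{proof}

The next lemma is Morley's method, compare \cite[3.4.1]{MP}. Write $\beta(\rho)=\beth_{(2^\rho)^+}$.

\begin{lemma}\label{extract}
Let $\rho=\rho^{<\kappa}$. For finite $s\subseteq\beta(\rho)$ let $D_s\leq M$ have size $\leq\rho$ and increase with $s$, and let $d_s$ be a $\rho$-tuple in $D_s$. Then there are a blueprint $G$ of weight $\leq\rho$ and tuples $d_n$ in $G(n)$ with the following property. For each $n$ the diagram $(G(t),d_{|t|})_{t\subseteq n}$ is isomorphic to $(D_t,d_t)_{t\subseteq s}$ for some $s$ with $n$ elements.
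\end{lemma}

\begin{proof}
Identify each $D_s$ with an object of a fixed skeleton. Colour $s$ by the resulting diagram $(D_t,d_t)_{t\subseteq s}$, indexed by the subsets of $|s|$. There are at most $2^\rho$ colours. The Erd\H os--Rado theorem lets us choose colours $k_n$ recursively so that the following holds for all $n$ and all $\alpha<(2^\rho)^+$: on some set of cardinality $\beth_\alpha$, every subset with $m\leq n$ elements has colour $k_m$. These colours are compatible and define a functor on finite orders.
\end{proof}

\begin{corollary}\label{refine}
Let $\rho=\rho^{<\kappa}$ and let $B\leq M$ have size $\leq\rho$.
\begin{enumerate}
\item If $M$ has at least $\beta(\rho)$ elements, there is a non-trivial blueprint $G$ of weight $\leq\rho$ with $G(\emptyset)\cong B$.
\item Let $G_0$ have weight $\leq\rho$, with $G_0(\beta(\rho))\leq M$ and $G_0(\emptyset)\leq B$. Then there are a blueprint $G$ of weight $\leq\rho$ and a natural transformation $G_0\to G$ with $G(\emptyset)\cong B$ over $G_0(\emptyset)$.
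\end{enumerate}
\end{corollary}

\begin{proof}
Take $D_\emptyset=B$ and choose the other $D_s$ by recursion on $|s|$. In 1 let the $d_{\{i\}}$ be distinct elements. In 2 let $d_s$ list the elements of $G_0(s)$, in an order which depends only on $|s|$.
\end{proof}

Fix once and for all a non-trivial blueprint $E$ of weight $\sigma$. If $\K$ is categorical in $\lambda\geq\rho$, then $G(\lambda)\cong E(\lambda)$ for the blueprint $G$ in 1. Thus:
\begin{equation}\label{embed}
\text{in the situation of Corollary \ref{refine}(1), $B$ embeds in $E(I)$ for some ordinal $I$.}
\end{equation}

\section{Eventually: categorical $\Rightarrow$ every morphism is pure}

The goal of this section is Theorem \ref{pure}. If $\K$ is categorical in some $\lambda=\lambda^\theta$, the usual construction of an existentially closed object is enough. The work lies in dealing with arbitrary $\lambda$.

\begin{definition}
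A \emph{$\theta$-problem} over $M$ is a subobject $A\leq M$ together with a morphism $A\to B$, where $|A|,|B|\leq\theta$. It is \emph{solved in} an extension $N$ of $M$ if there is a morphism $B\to N$ over $A$. It is \emph{solvable over $M$} if it is solved in some extension. An extension $M\leq N$ is \emph{$\theta$-pure} if every $\theta$-problem over $M$ which is solved in $N$ is solved in $M$.
\end{definition}

\begin{lemma}\label{stab}
Consider a set-indexed family of classes $\mathcal D\subseteq\Ord^\Lambda$, each closed downwards in the pointwise order, with $|\Lambda|\leq\theta$. There is an ordinal $\gamma$ such that, for each of these classes, $\min(v,\gamma)\in\mathcal D$ implies $v\in\mathcal D$.
\end{lemma}

\begin{proof}
For a partial function $u$ on $\Lambda$, let $u[\xi]$ be its extension by the constant $\xi$. By Replacement, for each $\alpha$ there is $H(\alpha)>\alpha$ with this property: if $u$ has values below $\alpha$ and $u[H(\alpha)]\in\mathcal D$, then $u[\xi]\in\mathcal D$ for all $\xi$. Iterate $H$ to get a continuous sequence $(\alpha_i)_{i\leq\theta^+}$, and put $\gamma=\alpha_{\theta^+}$.

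Given $v$, some interval $[\alpha_i,\alpha_{i+1})$ contains no value of $v$. Let $u$ be the part of $v$ with values below $\alpha_i$. Then $u[\alpha_{i+1}]\leq\min(v,\gamma)$, and $v\leq u[\xi]$ for large $\xi$.
\end{proof}

If $I$ is well-ordered and $J\subseteq I$, the cuts of $J$ divide $I\setminus J$ into \emph{gaps}. The pair $(I,J)$ is determined by the order type of $J$ and the vector of the lengths of the gaps. Let $J^\gamma$ consist of $J$ and the first $\gamma$ points of each gap. Note that $J\subseteq D$ implies $J^\gamma\subseteq D^\gamma$, and that $|J^\gamma|\leq|J|+|\gamma|$ for infinite $\gamma$.

A subobject may a priori have larger size than the object containing it. The next lemma gives lower bounds on sizes.

\begin{lemma}\label{spread}
Let $\lambda>\sigma$, let $I$ be an ordinal, and let $N\leq E(I)$ have more than $2^\lambda$ elements. There is a set $S$ of $\lambda$ elements of $N$ such that every subobject of $N$ containing $S$ has size $\geq\lambda$.
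\end{lemma}

\begin{proof}
Each element of $E(I)$ is $E(u)(a)$ for an ordinal $\tau<\kappa$, an embedding $u:\tau\to I$ and an element $a$ of $E(\tau)$. There are at most $\sigma$ pairs $(\tau,a)$. By $(2^\lambda)^+\to(\lambda^+)^2_\lambda$ we find distinct elements $a_\xi=E(u_\xi)(a)$ of $N$, for $\xi<\lambda$, such that each coordinate of $u_\xi$ is constant or increasing in $\xi$. Let $S$ be the set of these elements.

Suppose $S\subseteq E(J)$ with $|J|<\lambda$. The comparison of a given coordinate with a given point of $J$ changes at most twice as $\xi$ grows. So for some $\xi$ the maps $u_\xi$ and $u_{\xi+1}$ have the same position over $J$. The resulting order isomorphism over $J$ induces a morphism which fixes $E(J)$ and sends $a_\xi$ to $a_{\xi+1}$. This is impossible because $a_\xi\in E(J)$.
\end{proof}

\begin{theorem}\label{pure}
For each $\theta$, every morphism whose domain has sufficiently large size is $\theta$-pure.
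\end{theorem}

\begin{proof}
\emph{Step 1.} There is $\gamma\geq\theta^+$ with the following properties. Let $I$ be an ordinal, $J\subseteq I$, $|J|\leq\theta$, and consider a $\theta$-problem over $E(J)$.
\begin{itemize}
\item[(a)] If it is solvable over $E(J^\gamma)$, then it is solvable over $E(I)$.
\item[(b)] If it is solved in $E(I)$, then it is solved in $E(J^\gamma)$.
\end{itemize}
For (a), solvability over $E(I)$ is a downward closed condition on the vector of gap lengths, and up to isomorphism there is only a set of pairs consisting of $J$ and a problem. So Lemma \ref{stab} applies. For (b), a solution lies in some $E(J')$ with $J\subseteq J'$ and $|J'|\leq\theta$, and $J'$ embeds in $J^\gamma$ over $J$.

Fix a categoricity cardinal $\lambda\geq|\gamma|$ and put $\rho=(2^\lambda)^+$, so that $\rho^\lambda=\rho$.

\emph{Step 2.} There are an ordinal $I$ and a subobject $N\leq E(I)$ with at least $\rho$ elements such that every $\lambda$-problem over $N$ which is solvable over $E(I)$ is solved in $N$.

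We build a continuous chain $(G_\alpha)_{\alpha\leq\rho}$ of blueprints of weight $\leq\rho$, starting with $G_0(X)=E(\rho+X)$. They are all non-trivial, since morphisms are monomorphisms. At stage $\alpha$ we consider one $\lambda$-problem over $G_\alpha(\emptyset)$. If it is solvable over $G_\alpha(\beta(\rho))$, Corollary \ref{refine}(2) gives $G_{\alpha+1}$ such that it is solved in $G_{\alpha+1}(\emptyset)$. Otherwise $G_{\alpha+1}=G_\alpha$. As $\rho$ is regular and $\rho^\lambda=\rho$, we can arrange to consider every $\lambda$-problem over $N=G_\rho(\emptyset)$.

Let $I\geq\beta(\rho)$ be a categoricity cardinal. Then $G_\rho(I)\cong E(I)$ by Lemma \ref{exact}. A problem solvable over $G_\rho(I)$ was solvable over $G_\alpha(\beta(\rho))$ when it was considered, so it is solved in $N$.

\emph{Step 3.} Take $S\subseteq N$ as in Lemma \ref{spread}. We build a continuous chain $(C_\xi)_{\xi\leq\theta^+}$ of subobjects of $N$ of size $\leq\lambda$, with $S\subseteq C_0$. Given $C_\xi$, choose $D\subseteq I$ with $|D|\leq\lambda$ and $C_\xi\leq E(D)$. The inclusion $C_\xi\to E(D^\gamma)$ is a $\lambda$-problem solved in $E(I)$, hence in $N$. Let $C_{\xi+1}$ be the image of a solution, so that $C_{\xi+1}\cong E(D^\gamma)$ over $C_\xi$. The object $C=C_{\theta^+}$ has size exactly $\lambda$.

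Let $A\to B$ be a $\theta$-problem solvable over $C$. Then $A\leq C_\xi$ for some $\xi<\theta^+$. With $D$ as at stage $\xi$, we have $A\leq E(J)$ for some $J\subseteq D$ with $|J|\leq\theta$. The problem is solvable over $C_{\xi+1}\cong E(D^\gamma)$, hence over $E(J^\gamma)$, hence over $E(I)$ by (a). By Step 2 it is solved in $N\leq E(I)$. By (b) it is solved in $E(J^\gamma)$, and therefore in $C_{\xi+1}$. So every extension of $C$ is $\theta$-pure. By categoricity the same holds for every object of size $\lambda$.

\emph{Step 4.} Let $|M|\geq\beta(\rho)$, and let $A\leq M$ have size $\leq\theta$. Choose $N'\leq M$ of size $\leq\rho$ which contains $A$ and has at least $\rho$ elements. By \eqref{embed} and Lemma \ref{spread}, $A$ lies in a subobject of $N'$ of size exactly $\lambda$. By Step 3, a $\theta$-problem $A\to B$ which is solvable over $M$ is solved in this subobject.
\end{proof}

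\section{Categoricity at countable cofinality}

We now use purity to define types. Until Definition \ref{level} all tuples lie in the objects $E(I)$, $I$ an ordinal, which we regard as an increasing chain.

\begin{definition}
The \emph{trace} $\tr(a)$ of a tuple $a$ is the class of pairs $(B,b)$ such that some morphism $B\to E(I)$, $I$ an ordinal, sends $b$ to $a$.
\end{definition}

If two tuples have the same trace, so do their corresponding subtuples.

\begin{lemma}\label{trace}
\begin{enumerate}
\item If $u$ is an order embedding between sets of ordinals, then $E(u)$ preserves traces. In particular $\theta$-tuples have at most $2^\theta$ traces.
\item For each $\theta$, if $|B|$ is sufficiently large, then $\tr(fb)=\tr(gb)$ for every $\theta$-tuple $b$ in $B$ and all $f,g:B\to E(I)$.
\item For each $\theta$ there is $\theta_1$ with the following property. Let $I$ be a set of ordinals and $c,c'$ be $\theta$-tuples. If $\tr(cd)=\tr(c'd)$ for all $\theta_1$-tuples $d$ in $E(I)$, then this holds for all tuples $d$ in $E(I)$.
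\end{enumerate}
\end{lemma}

\begin{proof}
1. Well-orders can be amalgamated, so we may assume that $u:I\to I'$ is an embedding of ordinals. As $u$ extends to any larger ordinal, $\tr(a)\subseteq\tr(E(u)a)$. Conversely, suppose $B\to E(I'')$ sends $b$ to $E(u)a$, where $I''\geq I'$. Extend $u$ to $I+\lambda\to I''+\lambda$. For large $\lambda$ the induced morphism is as pure as we wish, which gives $(B,b)\in\tr(a)$.

2. By 1 there is $\theta'\geq\theta$ such that distinct traces of $\theta$-tuples differ on some pair $(A,a)$ with $|A|\leq\theta'$. Suppose every extension of $B$ is $\theta'$-pure. Then such a pair lies in $\tr(fb)$ if and only if some morphism $A\to B$ sends $a$ to $b$. This condition does not involve $f$.

3. Choose $J$ with $|J|\leq\theta$ and $c,c'\in E(J)$. By 1, the truth of the conclusion depends only on the isomorphism type of $(J,J\cap I,c,c')$ and on the vector of gap lengths of $J$ in $I\cup J$. It is a downward closed condition on this vector. By Lemma \ref{stab} it follows from the same statement for $I\cap J^\gamma$, where $\gamma$ depends only on $\theta$. Take $\theta_1=(\theta+|\gamma|)^{<\kappa}$.
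\end{proof}

\begin{definition}\label{level}
Fix a monotone function $h$ such that $h(\theta)$ is at least $\beta(\theta)$ and at least the bounds for $\theta$ in Theorem \ref{pure} and Lemma \ref{trace}(2),(3). A \emph{level} is a cardinal $\mu>\sigma$ of countable cofinality such that $\theta<\mu$ implies $h(\theta)<\mu$.

Fix a level $\mu$. A set or tuple of elements is \emph{bounded} if its cardinality is $<\mu$. An object is \emph{bounded} if its size is $<\mu$, and \emph{large} otherwise.
\end{definition}

Since $\mu$ is a strong limit, an object is bounded exactly when its set of elements is. An object of size $\mu$ is the join of an $\omega$-chain of bounded subobjects.

Let $a$ be a $\theta$-tuple in a large object $M$, with $\theta<\mu$. Choose a bounded $B\leq M$ containing $a$ with $|B|\geq h(\theta)$. By \eqref{embed} there is $f:B\to E(I)$. The \emph{type} of $a$ is $\tr(fa)$. By Lemma \ref{trace}(2) it does not depend on $B$ or $f$.

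We write $a\equiv b$ for equality of types. We write $a\equiv_S b$ if $as\equiv bs$ for all bounded tuples $s$ from $S$. Here $a$ and $b$ may lie in different extensions of a large object containing $S$. A map between sets of elements is \emph{elementary} if it preserves the types of bounded tuples.

\begin{proposition}\label{hom}
Let $M$ and $N$ be large.
\begin{enumerate}
\item If $B$ is bounded and $|B|\geq h(\theta)$, then any two morphisms $B\to M$ and $B\to N$ give the same type to each $\theta$-tuple of $B$. Hence every morphism $M\to N$ is elementary.
\item An elementary map from a bounded subset of $M$ to $N$ extends to an elementary morphism $B\to N$, for any bounded $B\leq M$ containing that subset.
\end{enumerate}
\end{proposition}

\begin{proof}
Claim 1 follows from Lemma \ref{trace}(2). For 2, let the given map be $a\mapsto b$, and let $B$ have at most $\theta$ elements. Choose a bounded $B^+\leq M$ containing $B$ with $|B^+|\geq h(\theta)$. Choose a bounded $B'\leq N$ containing $b$ with $|B'|\geq h(|B^+|)$, and an embedding $g:B'\to E(I)$. As $a\equiv b$, we have $(B^+,a)\in\tr(gb)$. By purity there is a morphism $B^+\to B'$ sending $a$ to $b$. By 1 it is elementary on $B$.
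\end{proof}

In particular a large object realizes every type over a bounded subset of itself. An elementary map defined on all elements of a subobject is a morphism, because the morphisms it induces on bounded subobjects glue.

\begin{theorem}\label{levels}
Any two objects of size $\mu$ are isomorphic, by an isomorphism extending any given bounded elementary map. Hence Theorem \ref{main}(1) holds.
\end{theorem}

\begin{proof}
Write both objects as joins of $\omega$-chains of bounded subobjects. Go back and forth using Proposition \ref{hom}(2), and take the colimit. An object of size $\mu$ exists, namely $E(\mu)$.
\end{proof}

We record two consequences of stability.

\begin{lemma}\label{order}
For $\theta<\mu$ there is $\chi<\mu$ with the following property. No large object contains $\theta$-tuples $a_i,b_i$ $(i<\chi)$ such that $a_ib_j\not\equiv a_kb_l$ whenever $i<j$ and $k>l$.
\end{lemma}

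\begin{proof}
Put $\nu=2^\theta$. Over a set of $\nu$ elements there are at most $\nu$ types of $\theta$-tuples. Indeed, we may compute in $E(\mu)$, where the set lies in $E(J)$ with $|J|\leq\nu$. By Lemma \ref{trace}(1), the type of $E(u)(a)$ over $E(J)$ depends only on $a$ and on the position of $u$ over $J$. The well-order $J$ has at most $\nu$ cuts, and $\nu^\theta=\nu$.

Let $\rho=(2^{h(\theta)})^+$ and $\chi=\beta(\rho)$, and suppose such tuples exist. Apply Lemma \ref{extract} with $d_{\{i\}}=a_ib_i$ and with $D_\emptyset$ having $\rho$ elements. By Proposition \ref{hom}(1), the resulting blueprint gives tuples with the same property indexed by any linear order, in a large object. Take an order of cardinality $>\nu$ with a dense subset $I_0$ of cardinality $\nu$. The $a_i$ then have more than $\nu$ types over $\{b_j:j\in I_0\}$, a contradiction.
\end{proof}

\begin{definition}
Let $C$ be large and let $c$ be a bounded tuple in an extension of $C$. A bounded set $C_0\subseteq C$ is a \emph{base} of $c$ over $C$ if $d\equiv_{C_0}d'$ implies $d\equiv_{C_0c}d'$ for all bounded tuples $d,d'$ in $C$.
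\end{definition}

A bounded superset of a base is a base. A base of $c$ is a base of every subtuple of $c$.

\begin{lemma}\label{base}
Let $\theta<\mu$ and let $C$ be large.
\begin{enumerate}
\item Every $\theta$-tuple has a base over $C$ of cardinality at most $b(\theta)$, where $b(\theta)<\mu$ depends only on $\theta$.
\item For every bounded $C_0\subseteq C$ there is a bounded $C_1\subseteq C$ with the following property. If $\theta$-tuples $c,c'$ have base $C_0$ over $C$ and $c\equiv_{C_1}c'$, then $c\equiv_Cc'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta_1=h(\theta)$. A bounded subset of $C$ lies in a subobject isomorphic to $E(\mu)$, hence in $D=E(I)$ for some $I\subseteq\mu$ with $|I|<\mu$. Types over $D$ are realized in $E(\mu)$. So Lemma \ref{trace}(3) gives:
\begin{itemize}
\item[$(*)$] every bounded subset of $C$ lies in a bounded $D\subseteq C$ such that $\theta$-tuples having the same type over each $\theta_1$-tuple of $D$ have the same type over $D$.
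\end{itemize}
For 2, let $C_1$ contain $C_0$ and a realization of each type of a $\theta_1$-tuple over $C_0$. Then $c$ and $c'$ have the same type over each $\theta_1$-tuple of $C$, and $(*)$ applies.

For 1, we first find $C_0$ such that $d\equiv_{C_0}d'$ implies $d\equiv_cd'$ for all $\theta_1$-tuples $d,d'$ in $C$. Choose recursively, as long as possible, $\theta_1$-tuples $d_i,d_i'$ in $C$ which have the same type over all earlier choices but not over $c$. Then choose $c_i$ in $C$ realizing the type of $c$ over the earlier choices and $d_id_i'$. We have $d_i\equiv_{c_j}d_i'$ exactly when $i>j$. By Lemma \ref{order} the recursion stops before a stage depending only on $\theta$. Let $C_0$ consist of the elements chosen.

Now let $d\equiv_{C_0}d'$ be arbitrary bounded tuples in $C$. Take $D$ containing $d$ as in $(*)$. Take $D'$ in $C$ with $dD\equiv_{C_0}d'D'$, and $c'$ with $c'D\equiv cD'$. By the choice of $C_0$, the tuples $c$ and $c'$ have the same type over each $\theta_1$-tuple of $D$. Hence $cD\equiv c'D\equiv cD'$, and so $d\equiv_cd'$. Applying this to $dC_0$ and $d'C_0$ shows that $C_0$ is a base.
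\end{proof}

\section{Closures and independence}

From now on $\K$ has wide pullbacks. Every set $S$ of elements of an object then lies in a least subobject $\gen S$, and morphisms preserve this operation. The subobject $\gen S$ is the directed join of the $\gen{S_0}$ with $S_0\subseteq S$ finite, so its size is at most $|S|+\sigma$. Each of its elements lies in some $\gen{S_0}$ with $|S_0|<\kappa$. By Proposition \ref{hom}(2), the relation $e\in\gen a$ depends only on the type of $ea$.

\begin{example}
Start with Banach spaces and linear isometries, or $C^*$-algebras and injective homomorphisms, or a Grothendieck topos or Grothendieck abelian category and its monomorphisms. Any full subcategory closed under subobjects and directed colimits is accessible and has directed colimits and wide pullbacks. So is any AEC admitting intersections.
\end{example}

We work inside large objects, and pass to extensions freely by Proposition \ref{hom}(1).

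\begin{definition}
Let $C$ be large. We write $A\perp_CB$, and call $A$ \emph{free from $B$ over $C$}, if for all bounded tuples $a$ from $A$ and $b$ from $B\cup C$ there is $a'$ in $C$ with $a'\equiv_ba$.
\end{definition}

Note that $a\perp_Ca$ implies that $a$ lies in $C$.

\begin{lemma}\label{calc}
Let $C\leq C'$ be large, and let $c,c'$ be bounded tuples.
\begin{enumerate}
\item (Symmetry) $A\perp_CB$ implies $B\perp_CA$.
\item (Closure) $A\perp_CB$ implies $\gen{A\cup C}\perp_C\gen{B\cup C}$.
\item (Transitivity) $A\perp_CB\cup C'$ if and only if $A\perp_CC'$ and $A\perp_{C'}B$.
\item (Bases) If $C$ contains a base of $c$ over $C'$, then $c\perp_CC'$. If $c\perp_CC'$, then every base of $c$ over $C$ is a base over $C'$.
\item (Stationarity) If $c\equiv_Cc'$, $c\perp_CB$ and $c'\perp_CB$, then $c\equiv_{B\cup C}c'$.
\item (Existence) If $C$ and $C'$ have size $\mu$, and $c$ lies in an extension of $C$, then some extension of $C'$ contains $c'$ with $c'\equiv_Cc$ and $c'\perp_CC'$.
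\end{enumerate}
\end{lemma}

\begin{proof}
Observe that $A\perp_CB$ implies $A\cup C\perp_CB$, since the entries from $C$ can be added to the parameters.

1. Let $a$ be a bounded tuple from $A\cup C$ and $b$ one from $B$. Choose recursively $a_i$ in $C$ realizing the type of $a$ over $b$ and the earlier choices, and then $b_i$ in $C$ realizing the type of $b$ over the earlier choices and $a_i$. Then $a_ib_j\equiv ab$ for $i<j$, and $a_ib_j\equiv ab_j$ for $i>j$. By Lemma \ref{order}, $ab_j\equiv ab$ for some $j$.

2. Let $e\in\gen a$, with $a$ a bounded tuple from $A\cup C$. Given $b$, choose $a'\equiv_ba$ in $C$, and $e'$ with $a'e'\equiv_bae$. Then $e'\in\gen{a'}\leq C$. Use symmetry for the other side.

3. The forward implication is immediate. Conversely, by symmetry a bounded tuple from $B\cup C'$ can be moved first into $C'$ and then into $C$, keeping its type over a given bounded subset of $A\cup C$.

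4. Let $C_0\subseteq C$ be a base over $C'$, let $d$ be a bounded tuple in $C'$, and let $C_1\subseteq C$ be bounded and contain $C_0$. Any $d'\equiv_{C_1}d$ in $C$ satisfies $d'\equiv_{C_1c}d$. So $C'\perp_Cc$. For the second claim, move the two tuples to be compared into $C$, keeping their joint type over $c$ and the base.

5. Let $C_0$ be a base of both $c$ and $c'$ over $C$, and let $b$ be a bounded tuple from $B\cup C$. Choose $b_1\equiv_{C_0c}b$ and $b_2\equiv_{C_0c'}b$ in $C$. Then $cb\equiv cb_1\equiv cb_2\equiv c'b_2\equiv c'b$.

6. Let $c$ lie in $W\geq C$, with base $C_0$. By Theorem \ref{levels} there is an isomorphism $g:C'\to C$ fixing $C_0$. Regard $W$ as an extension of $C'$ through $g$. Then $C_0$ is a base of $c$ over $C'$, so $c\perp_CC'$. The type of $c$ over $C$ is unchanged, because $gd\equiv_{C_0}d$ for $d$ in $C$.
\end{proof}

\begin{definition}
A bounded tuple $e$ is \emph{isolated} over a set $D$ if there is a bounded $D_1\subseteq D$ such that $e'\equiv_{D_1}e$ implies $e'\equiv_De$. We call $D$ \emph{good} if every bounded tuple of $\gen D$ is isolated over $D$.
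\end{definition}

Isolation does not depend on the large ambient object. If $D$ is good and $e$ is a bounded tuple of $\gen D$, then $D\cup e$ is good.

\begin{lemma}\label{good}
If $C$ is large and $c$ is bounded, then $C\cup c$ is good.
\end{lemma}

\begin{proof}
A bounded tuple $e$ of $\gen{C\cup c}$ lies in $B=\gen{C_2\cup c}$ for some bounded $C_2\subseteq C$. Let $C_0$ be a base over $C$ of the tuple of all elements of $B$. Let $C_1\supseteq C_2$ be given by Lemma \ref{base}(2) for $C_0$ and the length of $ec$. If $e'\equiv_{C_1c}e$, then $e'$ lies in $B$. So $e'c$ and $ec$ both have base $C_0$, and hence $e'c\equiv_Cec$.
\end{proof}

\begin{lemma}\label{extend}
Let $D$ be the union of a bounded set and of finitely many (at least one) subobjects of size $\mu$. If $D$ is good, then every elementary map $f$ from $D$ to a large object extends to an isomorphism $\gen D\to\gen{fD}$.
\end{lemma}

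\begin{proof}
Write each of the subobjects in $D$ as the join of an $\omega$-chain of bounded subobjects. Let $N_k$ be generated by the $k$-th members of these chains and the bounded set. Then $\gen D$ is the join of the $N_k$.

We construct increasing maps $f_k$ on $N_k$ such that $f\cup f_k$ is elementary. Let $e$ list the elements of $N_k$, and let $D_1$ isolate $e$ over $D$. By Proposition \ref{hom}(2), extend $f_{k-1}$ to $f_k$ so that $f|_{D_1}\cup f_k$ is elementary. Given a bounded $d\subseteq D$ containing $D_1$, choose $e'$ with $e'd\equiv f_k(e)f(d)$. Then $e'\equiv_{D_1}e$, so $e'\equiv_de$. Thus $f|_d\cup f_k$ is elementary.

The $f_k$ induce a morphism $g$ on $\gen D$. On each subobject in $D$ the morphisms $f$ and $g$ agree on a chain with that join, so they are equal there. The image of $g$ is $\gen{fD}$.
\end{proof}

\begin{definition}
A sequence $(c_\alpha)_{\alpha<\delta}$ of bounded tuples is \emph{independent} over $C$ if $c_\alpha\perp_Cc_{<\alpha}$ for all $\alpha$, where $c_{<\alpha}=\bigcup_{\xi<\alpha}c_\xi$.
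\end{definition}

\begin{proposition}\label{seq}
Let $C$ have size $\mu$, and let $(c_\alpha)_{\alpha<\delta}$ be independent over $C$, with $\delta<\mu^+$.
\begin{enumerate}
\item If $(c'_\alpha)_{\alpha<\delta}$ is independent over $C$ and $c_\alpha\equiv_Cc'_\alpha$ for all $\alpha$, then there is an isomorphism $\gen{C\cup c_{<\delta}}\to\gen{C\cup c'_{<\delta}}$ over $C$ sending each $c_\alpha$ to $c'_\alpha$.
\item If $\delta$ is a limit, $y$ is bounded and $y\perp_Cc_{<\alpha}$ for all $\alpha<\delta$, then $y\perp_Cc_{<\delta}$.
\item Each $c_\alpha$ is free over $C$ from the union of all the others.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $Z_\alpha=\gen{C\cup c_{<\alpha}}$.

1. Build a continuous chain of isomorphisms $g_\alpha:Z_\alpha\to\gen{C\cup c'_{<\alpha}}$. By stationarity $g_\alpha\cup(c_\alpha\mapsto c_\alpha')$ is elementary. Lemmas \ref{good} and \ref{extend} extend it to $g_{\alpha+1}$.

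2. We have $y\perp_{Z_\alpha}c_\alpha$ and $c_\alpha\perp_CZ_\alpha$. By symmetry and transitivity, the sequence $(y,c_0,c_1,\dots)$ is independent. By existence choose $y'\equiv_Cy$ with $y'\perp_CZ_\delta$. Then $(y',c_0,c_1,\dots)$ is independent too. By 1, $y$ and $y'$ have the same type over $C\cup c_{<\delta}$.

3. Show by induction on $\xi>\alpha$ that $c_\alpha$ is free from the other $c_\eta$ with $\eta<\xi$. Successor steps follow from symmetry and transitivity, and limit steps from 2.
\end{proof}

\section{Every large object has a basis}

The main point of this section is Proposition \ref{tower}: any long enough chain of proper extensions realizes all types, whatever the individual steps are. It plays the role of Bass's theorem that big projective modules are free \cite{B}, and it replaces the use of minimal types. We first treat the case in which all the steps are alike.

\begin{lemma}\label{dim}
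Let $Z$ have size $\mu$. Let $(c_\alpha)_{\alpha<\mu}$ be an independent sequence over $Z$ of elements outside $Z$, all of the same type over $Z$. Then $Z'=\gen{Z\cup c_{<\mu}}$ realizes the type over $Z$ of every bounded tuple $y$.
\end{lemma}

\begin{proof}
Let $y$ be a $\theta$-tuple with base $A$ over $Z$. The $c_\alpha$ are distinct, so $B=\gen{A\cup c_{<\mu}}$ is large.

For each $\tau<\theta^+$ choose a base over $Z$ of the tuple of all elements of $\gen{A\cup c_{<\tau}}$. By Lemma \ref{base}(1), the union $A_1$ of $A$ and these bases can be taken bounded. By Proposition \ref{seq}(1), a subsequence of order type $\tau$ is carried to $c_{<\tau}$ by an isomorphism of closures over $Z$. Every $\theta$-tuple of $B$ lies in the closure of $A$ and such a subsequence. Hence $A_1$ is a base over $Z$ of every $\theta$-tuple of $B$. Let $A_2\subseteq Z$ be given by Lemma \ref{base}(2) for $A_1$ and $\theta$.

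By existence we may assume $y\perp_ZZ'$. Then $A$ is a base of $y$ over $Z'$, and $A\subseteq B$, so $y\perp_BZ'$. Therefore some $y'$ in $B$ satisfies $y'\equiv_{A_2}y$. Both tuples have base $A_1$ over $Z$, so $y'\equiv_Zy$.
\end{proof}

\begin{lemma}\label{nonorth}
Let $Z\leq W$ have size $\mu$. Let $y$ be a bounded tuple of $W$ not contained in $Z$. Let $c$ be an element of some extension of $Z$, not in $Z$. Then some extension of $W$ contains $c'\equiv_Zc$ which is not free from $y$ over $Z$.
\end{lemma}

\begin{proof}
It is enough to find $y'\equiv_Zy$ and $c'\equiv_Zc$ in a common extension of $Z$ which are not free from each other. Indeed, Lemmas \ref{good} and \ref{extend} identify $\gen{Z\cup y'}$ with $\gen{Z\cup y}$, and by existence the type of $c'$ over this object is realized in an extension of $W$. So suppose that all such pairs are free.

The same then holds over larger objects, in the following sense. Let $Z'\geq Z$ have size $\mu$, and let $y'\equiv_Zy$ and $c'\equiv_Zc$ each be free from $Z'$ over $Z$. Choose an isomorphism $g:Z'\to Z$ fixing bases of $y$ and $c$ over $Z$. These are bases of $y'$ and $c'$ over $Z'$. So when $Z'$ is identified with $Z$ through $g$, the tuples $y'$ and $c'$ realize the types of $y$ and $c$. Hence $y'\perp_{Z'}c'$.

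By existence, take an independent sequence $(c_\alpha)_{\alpha<\mu}$ of realizations of the type of $c$ over $Z$. By Lemma \ref{dim} there is $y'\equiv_Zy$ in $\gen{Z\cup c_{<\mu}}$. By induction $y'\perp_Zc_{<\alpha}$ for all $\alpha\leq\mu$: use the previous paragraph and transitivity at successors, and Proposition \ref{seq}(2) at limits. Thus $y'\perp_Zy'$. So $y'$ lies in $Z$, and then $y=y'$, a contradiction.
\end{proof}

\begin{proposition}\label{tower}
Let $\theta<\mu$ and $\rho=(b(\theta)+\sigma)^+$. Let $C$ have size $\mu$, and let $(c_\alpha)_{\alpha<\rho}$ be elements with $c_\alpha\notin Z_\alpha=\gen{C\cup c_{<\alpha}}$. Then $Z_\rho$ realizes the type over $C$ of every $\theta$-tuple $y$.
\end{proposition}

\begin{proof}
Let $y$ lie in an extension $W_0$ of $C$ of size $\mu$. We build a continuous chain of objects $W_\alpha$ of size $\mu$, and compatible morphisms $g_\alpha:Z_\alpha\to W_\alpha$ over $C$. If $y$ lies in $g_\alpha Z_\alpha$ for some $\alpha$, then $g_\alpha^{-1}y$ is the required realization.

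Otherwise Lemma \ref{nonorth} gives an extension $W_{\alpha+1}$ and an element $c'$ of it such that $g_\alpha\cup(c_\alpha\mapsto c')$ is elementary and $c'$ is not free from $y$ over $g_\alpha Z_\alpha$. Lemmas \ref{good} and \ref{extend} extend this map to $g_{\alpha+1}$.

Suppose the construction reaches $\rho$. Then $y$ has a base over $g_\rho Z_\rho$ of cardinality $<\rho$, which lies in some $g_\alpha Z_\alpha$ with $\alpha<\rho$. So $y$ is free from $g_\rho Z_\rho$ over $g_\alpha Z_\alpha$. This contradicts the choice made at stage $\alpha$.
\end{proof}

\begin{corollary}\label{sat}
Let $C\leq N\leq M$, with $|C|=\mu$ and $|N|<|M|$. For every bounded tuple $y$ in an extension of $C$ there is $y'$ in $M$ with $y'\equiv_Cy$ and $y'\perp_CN$.
\end{corollary}

\begin{proof}
Let $\rho<\mu$ be given by Proposition \ref{tower} for the length of $y$. Since $|N|<|M|$, we can choose elements $c_\alpha\in M\setminus\gen{N\cup c_{<\alpha}}$ for $\alpha<\rho$. Let $C'\leq N$ have size $\mu$ and contain $C$ and a base of $c_{<\rho}$ over $N$. By existence we may assume $y\perp_CC'$. Proposition \ref{tower} gives $y'\equiv_{C'}y$ in $\gen{C'\cup c_{<\rho}}$. By closure $y'\perp_{C'}N$, and by transitivity $y'\perp_CN$.
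\end{proof}

Now fix an object $K$ of size $\mu$ and the type $p$ over $K$ of an element outside $K$. Fix an independent sequence $Y$ over $K$ of $\mu$ realizations of $p$. Put $M_0=\gen{K\cup Y}$, an object of size $\mu$.

\begin{definition}
Let $M_0\leq M$. A well-ordered sequence $X$ of elements of $M$ is \emph{free} if $Y$ followed by $X$ is an independent sequence of realizations of $p$ over $K$. It is a \emph{basis} if moreover $M=\gen{M_0\cup X}$.
\end{definition}

By Proposition \ref{seq}(3), a finite subset of a free sequence is free in any order.

\begin{theorem}\label{basis}
Let $M_0\leq M$ and $|M|=\nu>\mu$. Every free sequence in $M$ of cardinality $<\nu$ extends to a basis of cardinality $\nu$.
\end{theorem}

\begin{proof}
The object $M$ is generated by $\nu$ elements. So it is enough to prove the following, and then to iterate it $\nu$ times: if $X$ is free, $|X|<\nu$ and $e\in M$, then $X$ has a free extension by a bounded sequence $x$ with $e\in\gen{M_0\cup X\cup x}$. The resulting basis has cardinality $\nu$, since a smaller one could not generate $M$.

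Put $N=\gen{M_0\cup X}$. Let $C\leq N$ have size $\mu$ and contain $K$ and a base of $e$ over $N$. Put $C'=\gen{C\cup e}$, so that $C'\perp_CN$.

In some extension of $C$, take a sequence $x=(x_\alpha)_{\alpha<\rho}$ of realizations of $p$ with $x_\alpha\perp_KC\cup x_{<\alpha}$, where $\rho$ is given by Proposition \ref{tower} for $\theta=\sigma$. Then $\gen{C\cup x}$ contains some $e'\equiv_Ce$. Identify $\gen{C\cup e'}$ with $C'$ by Lemmas \ref{good} and \ref{extend}. Now apply Corollary \ref{sat} to $C'\leq\gen{N\cup e}\leq M$. It allows us to assume that $x$ lies in $M$ and that $x\perp_{C'}N$.

We still have $e\in\gen{C\cup x}$. By symmetry and transitivity $x\perp_CN$. Hence $x_\alpha$ is free from $N$ over $\gen{C\cup x_{<\alpha}}$, and so $x_\alpha\perp_KN\cup x_{<\alpha}$. Thus $X$ followed by $x$ is free.
\end{proof}

\section{A bijection of bases extends to an isomorphism}

A morphism on $\gen S$ need not be determined by its values on $S$; algebraic closure is an example. So an isomorphism has to be assembled from compatible choices over the finite subsets of a basis. We show that this is possible, following \cite{Ki} and \cite{BHHKK}.

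Let $x_1,\dots,x_n$ be free, $n\geq1$. For $s\subseteq\{1,\dots,n\}$ write $x_{\neq s}=\{x_j:j\notin s\}$. Put
\[
N=\gen{M_0\cup x_{\neq\emptyset}},\qquad F_i=\gen{M_0\cup x_{\neq\{i\}}},\qquad F_{ij}=\gen{M_0\cup x_{\neq\{i,j\}}},
\]
\[
D_k=\{x_1\}\cup F_1\cup\dots\cup F_k .
\]
Each $D_k$ with $k\geq1$ contains $M_0$ and all the $x_j$, so it generates $N$.

Fix $k\geq2$. For $y\in Y$ let
\[
G_y=\gen{K\cup(Y\setminus\{y\})\cup x_{\neq\{k\}}}\leq F_k .
\]
A bounded tuple of $F_k$ lies in $G_y$ for all but boundedly many $y$. By Proposition \ref{seq}(3), both $(x_k,y)$ and $(y,x_k)$ are independent over $G_y$. By stationarity $x_k\equiv_{G_y}y$. So Proposition \ref{seq}(1) gives an automorphism $\pi_y$ of $N$ which fixes $G_y$ pointwise and exchanges $x_k$ and $y$. It fixes $x_1$ and maps each $F_i$ with $i\neq k$ onto itself. Hence $\pi_yD_{k-1}=D_{k-1}$.

\begin{lemma}\label{crown}
$D_k$ is good for $1\leq k\leq n$.
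\end{lemma}

\begin{proof}
For $k=1$ this is Lemma \ref{good}. Let $k\geq2$, and suppose that $D=D_{k-1}$ is good. Let $a$ be a bounded tuple of $N$. Choose a bounded $Y_a\subseteq Y$ such that $a$ lies in $\gen{K\cup Y_a\cup x_{\neq\emptyset}}$. If $y\notin Y_a$, then $\pi_ya$ lies in $F_k$, and in fact in $G_{y'}$ for every $y'\notin Y_a\cup\{y\}$.

\emph{Claim.} Let $y\notin Y_a$ and let $a'$ lie in $N$. If $a'\equiv a$ over $D\cup\pi_ya$, then $a'\equiv a$ over $D\cup G_y$.

The set $D\cup\pi_ya\cup a$ is good. By Lemma \ref{extend} there is an automorphism $s$ of $N$ which fixes $D\cup\pi_ya$ pointwise and sends $a$ to $a'$. It fixes the generators of $G_y$, so it maps $G_y$ onto itself. Consider
\[
t=s\,\pi_y^{-1}s^{-1}\pi_y .
\]
We have $ta=a'$, because $s$ fixes $\pi_ya$. The map $t$ fixes $D$ pointwise, because $s$ does and $\pi_yD=D$. It fixes $G_y$ pointwise, because $\pi_y$ does and $sG_y=G_y$. This proves the claim.

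Now fix $y\notin Y_a$, and let $D'\subseteq D$ isolate the tuple $(a,\pi_ya)$ over $D$. We show that $D'\cup\pi_ya$ isolates $a$ over $D_k$. Suppose $a'\equiv a$ over $D'\cup\pi_ya$. Then the same holds over $D\cup\pi_ya$, and by the claim over $D\cup G_y$.

Let $c$ be a bounded tuple of $F_k$. Choose $y'\notin Y_a\cup\{y\}$ with $c$ in $G_{y'}$. As $\pi_{y'}a$ lies in $G_y$, the claim applies to $y'$. It gives $a'\equiv a$ over $D\cup c$. Hence $a'\equiv_{D_k}a$.
\end{proof}

\begin{proposition}\label{glue}
Let $x_1',\dots,x_n'$ be another free sequence, with associated objects $N'$ and $F_i'$. Let $f_i:F_i\to F_i'$ be isomorphisms over $M_0$ sending $x_j$ to $x_j'$ for $j\neq i$. Assume that $f_i$ and $f_j$ agree on $F_{ij}$. Then some isomorphism $N\to N'$ extends all the $f_i$ and sends each $x_j$ to $x_j'$.
\end{proposition}

\begin{proof}
By induction on $k$ we find an isomorphism $g_k:N\to N'$ which extends $f_1,\dots,f_k$ and sends $x_1$ to $x_1'$. The map $f_1\cup(x_1\mapsto x_1')$ is elementary by stationarity, so Lemma \ref{extend} gives $g_1$.

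Let $k\geq2$ and $g=g_{k-1}$. Then $gF_k=F_k'$, so $r=g^{-1}f_k$ is an automorphism of $F_k$. It fixes $x_1$, and it fixes $F_{ik}$ pointwise for $i<k$. We claim that $r$ and the identity of $D_{k-1}$ together form an elementary map on $D_k$.

Let $z$ be a bounded tuple from $D_{k-1}$ and $c$ one from $F_k$. Choose $y\in Y$ such that $c$ and $rc$ lie in $G_y$, and such that every entry of $z$ belonging to some $F_i$ with $i<k$ lies in $\gen{K\cup(Y\setminus\{y\})\cup x_{\neq\{i\}}}$. Then $\pi_y$ fixes $c$ and $rc$. Moreover each entry of $\pi_yz$ is $x_1$ or lies in some $F_{ik}$ with $i<k$, so $r$ fixes $\pi_yz$. Therefore
\[
(z,c)\equiv(\pi_yz,c)\equiv(\pi_yz,rc)\equiv(z,rc),
\]
which proves the claim. By Lemmas \ref{crown} and \ref{extend} this map extends to an automorphism $\tilde r$ of $N$. Put $g_k=g\tilde r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $\mu$ be a level. Categoricity in $\mu$ is Theorem \ref{levels}. Let $\nu>\mu$. The object $E(\nu)$ has size $\nu$. Suppose that $M$ and $M'$ both have size $\nu$. Each has a subobject of size $\mu$, which we identify with $M_0$ by Theorem \ref{levels}. By Theorem \ref{basis} they have bases $X$ and $X'$ of cardinality $\nu$. Choose a bijection $\varphi:X\to X'$.

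For finite $s\subseteq X$ we define isomorphisms $f_s:\gen{M_0\cup s}\to\gen{M_0\cup\varphi s}$ by induction on $|s|$. Let $f_\emptyset$ be the identity. By Proposition \ref{glue}, choose $f_s$ extending $\varphi|_s$ and all the $f_t$ with $t\subsetneq s$. The objects $M$ and $M'$ are the directed colimits of the domains and the codomains of these maps. So $M\cong M'$.

For amalgamation, let $P\leq M$ and $P\leq M'$ with $P$ large. By what we have just proved, $M$ and $M'$ have extensions of all larger sizes. So we may assume $|M|=|M'|>|P|$. Choose $M_0\leq P$ and a basis $X_0$ of $P$; if $|P|=\mu$, take $M_0=P$ and $X_0=\emptyset$. Extend $X_0$ to bases of $M$ and $M'$. Repeat the construction with $\varphi$ the identity on $X_0$ and $f_s$ the identity for $s\subseteq X_0$. The result is an isomorphism $M\to M'$ over $P$.
\end{proof}

We get the conjecture in its uniform form.

\begin{corollary}\label{uniform}
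For every $\kappa$ and $\sigma$ there is a cardinal $\chi$ with the following property. Assume:
\begin{itemize}
\item $\mathcal L$ is $\kappa$-accessible, and a skeleton of its $\kappa$-presentable objects has at most $\sigma$ morphisms;
\item $\mathcal L$ has directed colimits and wide pullbacks, and its morphisms are monomorphisms.
\end{itemize}
If $\mathcal L$ is categorical in some $\lambda\geq\chi$, then it is categorical in every $\lambda\geq\chi$.
\end{corollary}

\begin{proof}
Such a category is determined by its $\kappa$-presentable objects, so up to equivalence there is only a set of them. By Theorem \ref{main}(2), each one is either categorical in only boundedly many cardinals or categorical in all cardinals above some bound. Let $\chi$ exceed all these bounds.
\end{proof}

\begin{remark}
Intersections enter in two essential ways. They make $C\cup c$ good (Lemma \ref{good}), which gives the continuity of independence in Proposition \ref{seq}(2). They also make the subobjects $F_i$ and $G_y$ invariant under the automorphisms used in this section. We do not have a substitute for either in general.
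\end{remark}

\begin{question}
Does Theorem \ref{main}(2) hold in ZFC without wide pullbacks?
\end{question}

\end{document}
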